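# A short proof of the restriction isomorphism for zero-cycles with coefficients in Milnor K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lüders proved that, for a smooth projective scheme over an excellent henselian discrete valuation ring, restriction to the closed fibre is an isomorphism on higher Chow groups of zero-cycles modulo an invertible integer. We give a short proof that uses no Bertini theorem and no induction on the dimension, and that applies to proper schemes. We also show that the norm residue theorem is not needed.

## 1. Introduction

Let $A$ be an excellent henselian discrete valuation ring with fraction field $K$, uniformizer $\pi$ and arbitrary residue field $k$. Let $n>1$ be invertible in $k$, and put $\Lambda=\mathbb Z/n$. Let $X$ be a smooth proper $A$-scheme of relative dimension $d$, with fibres $X_K$ and $X_0$.

Write $\mathrm{CH}^j(Y,m;\Lambda)$ for the homology of Bloch's complex $z^j(Y,\bullet)\otimes\Lambda$. The restriction map is the composite

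$$\mathrm{res}:\mathrm{CH}^j(X,m;\Lambda)\to \mathrm{CH}^j(X_K,m;\Lambda)\xrightarrow{\cdot\pi}\mathrm{CH}^{j+1}(X_K,m+1;\Lambda)\xrightarrow{\partial}\mathrm{CH}^j(X_0,m;\Lambda).$$

Our $\pi$ is the uniformizer written $-\pi$ in [L2].

**Theorem.** *For every $m$, the map $\mathrm{res}:\mathrm{CH}^{d+m}(X,m;\Lambda)\to \mathrm{CH}^{d+m}(X_0,m;\Lambda)$ is an isomorphism.*

Both groups vanish for $m<0$, so we fix $m\ge0$.

### Previous results

The following results assume that $X$ is projective. For $m=0$ and $k$ finite or separably closed, the theorem is due to Saito and Sato [SS], and Bloch [B2] simplified their proof. Kerz, Esnault and Wittenberg [KEW] treated $m=0$ with $k$ perfect, and conjectured the general case. Lüders [L2] proved it for all $m$ and $k$. To my knowledge, his is the only proof of the general statement. Later work concerns singular fibres [BK] and integral coefficients for rationally connected fibres [L3].

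### What is new

The contribution is the proof, which also weakens "projective" to "proper". The idea is to extend scalars until the cycles to be compared are *sections*. This has two effects.

- Their Milnor K-theory coefficients come from the base field, so rigidity in every degree follows from Kummer theory.
- Two sections with the same reduction lie on an evident smooth curve: the preimage of a line under étale coordinates.

| Step | In [L2] | Here |
|---|---|---|
| Relative curves | Norm residue theorem, étale coniveau spectral sequences, proper base change | Kummer sequence, proper base change |
| Reduction to curves | Re-embedding in $X\times\mathbb P^N$, enlarging $k$, Bertini theorems, induction on $d$ | A line in $\mathbb A^d$ and a degree count |
| Vertical cycles and relations | A moving argument and the construction of an inverse | One weak approximation lemma |

Sections 2 and 3 prove the theorem in its Milnor K-theory form. Section 4 is the standard translation into higher Chow groups. As in [L2], the translation needs one known fact about discrete valuation rings, Proposition 5, which is usually deduced from the norm residue theorem. A reader content to quote that fact can stop after Section 4. Section 5 proves it directly.

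Several ideas are borrowed. The division into lifting and rigidity is common to [KEW] and [L2]. The approximation in Lemma 1 follows [SS, Lemma 7.2] and [L1, Lemma 2.1]. Divisibility of a relative Picard group is the classical mechanism of rigidity, due to Suslin, Gabber and Gillet–Thomason (see [SV]). It is applied in [L1] to cycles without Milnor K-theory coefficients. Kollár [Ko] compares sections after base change when the fibres are rationally connected.

## 2. Notation and standard facts

**Tame symbols.** For a field $F$, put $M_r(F)=K_r^M(F)/n$. The tame symbol of a discrete valuation $w$ satisfies $\partial_w(\{f\}u)=w(f)\bar u$ when $u$ is a symbol of units. For $F\supset K$, put

$$\sigma_w:M_r(F)\to M_{r-1}(\kappa(w))\oplus M_r(\kappa(w)),\qquad a\mapsto\bigl(\partial_wa,\ \partial_w(a\{\pi\})\bigr).$$

Since $\partial_w(\{f\}b)=-\{\bar f\}\partial_wb$ for a unit $f$, we have

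$$\sigma_w(\{f\}b)=0\ \text{ for all } b,\ \text{ if } f\equiv1 \text{ at } w.\tag{1}$$

If $\pi$ is a uniformizer for $w$, then

$$\sigma_w\text{ is surjective, and it is bijective if } w \text{ is henselian with } n\in\kappa(w)^\times.\tag{2}$$

Indeed, $M_*(F)$ is generated by the elements $u$ and $\{-\pi\}u$, with $u$ a symbol of units. These map to $(0,\pm\bar u)$ and $(\bar u,0)$. In the henselian case principal units are $n$-th powers, so $\bar u\mapsto u$ is a well-defined homomorphism, and it provides the inverse.

**Kato's complex** ([Ka], [EKM, §49]). For a proper $A$-scheme or proper $K$-scheme $Y$, put

$$C_p(Y)_r=\bigoplus_{\dim\overline{\{y\}}=p}M_r(\kappa(y)).$$

The differential $\delta:C_p(Y)_r\to C_{p-1}(Y)_{r-1}$ takes tame symbols at the codimension one points of the normalization of $\overline{\{y\}}$, followed by norms. One has $\delta^2=0$. Push-forward along a finite morphism, defined by norms, commutes with $\delta$.

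Separating horizontal from vertical points gives

$$C_p(X)=C_{p-1}(X_K)\oplus C_p(X_0),\qquad \delta(h,v)=(\delta h,\ \partial h+\delta v).$$

This defines $\partial:C_p(X_K)\to C_p(X_0)$, and $\delta^2=0$ gives $\partial\delta=-\delta\partial$. Put

$$s(h)=\partial(h\{\pi\}),\qquad \sigma=(\partial,s):C_p(X_K)_r\to C_p(X_0)_{r-1}\oplus C_p(X_0)_r .$$

On generic fibres, right multiplication by $\{\pi\}$ commutes with $\delta$ and with norms. Hence $\sigma\delta=-\delta\sigma$, and $\sigma$ commutes with finite push-forward.

**Points.** The letter $L$ denotes a finite extension of $K$, and $B$ its valuation ring. Thus $B$ is a henselian discrete valuation ring, finite over $A$, and $X(B)=X(L)$. For $P\in X(B)$ and $a\in M_m(L)$ we have the push-forward $P_*a\in C_0(X_K)_m$. Such elements generate this group. Two points of $X(B)$ are *congruent* if they agree over the residue field $k_B$ of $B$.

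**Proper base change** [Mi, VI.2.7]. If $S$ is proper over $B$ with closed fibre $S_0$, then $H^q_{\text{ét}}(S,\mathcal F)=H^q_{\text{ét}}(S_0,\mathcal F|_{S_0})$ for every torsion sheaf $\mathcal F$.

## 3. The theorem for Kato's complex

For each point $x\in X_0$, lift a regular system of parameters of $\mathcal O_{X_0,x}$ to $\mathcal O_{X,x}$. The quotient of $\mathcal O_{X,x}$ by these lifts is a discrete valuation ring $R_x$ with uniformizer $\pi$ and residue field $\kappa(x)$. Its generic point $\tilde x$ has the same dimension in $X_K$ as $x$ has in $X_0$.

If $x$ is closed, then $R_x$ is finite over $A$, because $A$ is henselian. In that case $R_x$ is henselian, and $Z_x=\operatorname{Spec}R_x$ is a closed subscheme of $X$. Put

$$G=\bigoplus_{x\in X_0\text{ closed}}M_m(\kappa(\tilde x))\subset C_0(X_K)_m,\qquad N=\ker\bigl(\sigma|_{C_1(X_K)_{m+1}}\bigr).$$

**Lemma 1 (lifting).**

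(a) *The map $\sigma:G\to C_0(X_0)_{m-1}\oplus C_0(X_0)_m$ is bijective.*

(b) *The map $\sigma:C_1(X_K)_{m+1}\to C_1(X_0)_m\oplus C_1(X_0)_{m+1}$ is surjective.*

*Proof.* Part (a) is (2).

For (b), let $x\in X_0$ have dimension one, and put $F=\kappa(\tilde x)$. On $M_{m+1}(F)$, the map $\sigma$ is a finite sum of maps $\sigma_w$ followed by norms. One of these valuations, $w_0$, has ring $R_x$.

Consider a symbol $\{f\}b\in M_{m+1}(F)$. By weak approximation, choose $f'$ with $f'/f\equiv1$ at $w_0$ and $f'\equiv1$ at the other $w$. By (1), $\sigma(\{f'\}b)$ is supported at $x$, where it equals $\sigma_{w_0}(\{f\}b)$. Now apply (2). ∎

**Lemma 2 (rigidity).** *If $P,Q\in X(B)$ are congruent and $a\in M_m(L)$, then $P_*a-Q_*a\in\delta N$.*

*Proof.* Assume $P\ne Q$, so that $d\ge1$, and view $P,Q$ as sections of $X_B$. Choose an étale map $t:U\to\mathbb A^d_B$ on a neighbourhood $U$ of their common closed point. Both sections lie in $U$.

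Since $B$ is a valuation ring, $t(Q)-t(P)$ is a multiple of a vector with a unit coordinate. So $t(P)$ and $t(Q)$ lie on a line $\mathbb A^1_B\subset\mathbb A^d_B$. The preimage of this line is a smooth relative curve, one connected component of which contains $P$ and $Q$. Let $S$ be the normalization of the closure of that component in $X_B$. Then $S$ is proper over $B$, and the map $g:S\to X$ is finite.

The sections $P,Q$ lie in the smooth locus of $S$. They are therefore Cartier divisors, and they have the same restriction to the closed fibre $i:S_0\to S$. Hence $\mathcal O(P-Q)$ has a trivialization on $S_0$ which generically agrees with its canonical rational section $1$.

Line bundles on $S$ with a trivialization on $S_0$ are classified by $H^1_{\text{ét}}(S,\mathcal G)$, where $\mathcal G=\ker(\mathbb G_m\to i_*\mathbb G_m)$ [SV, §2]. Let $j$ be the inclusion of the generic fibre. The Kummer sequences on $S$ and $S_0$ give an exact sequence

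$$1\to j_!\mu_n\to\mathcal G\xrightarrow{\,n\,}\mathcal G\to1 .$$

By proper base change, $H^2_{\text{ét}}(S,j_!\mu_n)=0$. So $\mathcal O(P-Q)\cong\mathcal L^{\otimes n}$ for some $\mathcal L$ trivialized on $S_0$, compatibly with the trivializations.

By weak approximation, choose a rational section $e$ of $\mathcal L$ whose value at each generic point of $S_0$ is that of the trivialization. The rational function $f$ defined by $1=f\,e^{\otimes n}$ satisfies

$$\operatorname{div}f=P-Q-n\operatorname{div}e,\qquad f\equiv1\text{ at every generic point of }S_0 .$$

Put $c=g_*(\{f\}a)\in C_1(X_K)_{m+1}$. Since $a$ comes from the field of constants $L$, the first property gives $\delta c=P_*a-Q_*a$. The second property and (1) give $\sigma c=0$. ∎

The next lemma accounts for inseparability. If $k$ is perfect, it is just Hensel's lemma, with the single field $L_1=L$.

**Lemma 3.** *Let $P\in X(B)$ send the closed point to $x\in X_0$. There exist finitely many finite extensions $L_i/L$ with valuation rings $B_i$, points $Q_i\in Z_x(B_i)$ congruent to the images $P_i\in X(B_i)$ of $P$, and integers $c_i$ such that $\sum c_i[L_i:L]\equiv1\pmod n$.*

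*Proof.* The reduction of $P$ defines a $k_B$-rational point of $Z_x\times_AB$. Let $W$ be the connected component containing it. Then $W$ is local, and finite flat over $B$.

The closed fibre of $W$ is a local factor of $\kappa(x)\otimes_kk_B$ with residue field $k_B$. This factor remains local over an algebraic closure of $k_B$, so its dimension $q$ is the inseparable degree of $\kappa(x)/k$. In particular, $q$ is prime to $n$.

Let $L_i$ be the residue fields of the generic fibre of $W$, and $e_i$ the corresponding lengths. Then $\sum e_i[L_i:L]=q$, so we take $c_i\equiv e_i/q \pmod n$. Let $Q_i$ be the composite $\operatorname{Spec}B_i\to W\to Z_x$. It is congruent to $P_i$, because the only closed point of $W$ is the given rational point. ∎

Let $H(X)$ be the homology of $C_\bullet(X)$ at $C_1(X)_m$. Let $H(X_0)$ be the homology of $C_\bullet(X_0)$ at $C_0(X_0)_m$.

**Proposition 4.** *The map $(h,v)\mapsto s(h)$ induces an isomorphism $H(X)\to H(X_0)$.*

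*Proof.* The map is well defined because $s\delta=-\delta s$. It is surjective by Lemma 1(a), which provides $h$ with $\partial h=0$ and $s(h)$ prescribed.

By Lemmas 3 and 2, each generator $P_*a$ of $C_0(X_K)_m$ satisfies

$$P_*a=\sum c_i\,P_{i*}(a_{L_i})\equiv\sum c_i\,Q_{i*}(a_{L_i})\pmod{\delta N}.$$

The last sum lies in $G$, so $C_0(X_K)_m=G+\delta N$. Since $\sigma$ kills $\delta N$ and is injective on $G$, we obtain

$$\ker\bigl(\sigma|_{C_0(X_K)_m}\bigr)=\delta N.\tag{3}$$

Now let $(h,v)$ be a cycle with $s(h)=\delta w$, where $w\in C_1(X_0)_{m+1}$. By Lemma 1(b), choose $y$ with $\partial y=v$ and $s(y)=-w$. Then

$$(h,v)-\delta(y,0)=(h',0),\qquad h'=h-\delta y .$$

This is a cycle, so $\partial h'=0$. Also $s(h')=\delta w+\delta s(y)=0$. By (3), $h'=\delta c$ for some $c$ with $\partial c=0$. Hence $(h,v)=\delta(y+c,0)$, which proves injectivity. ∎

## 4. Translation into higher Chow groups

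We use two foundational results.

**Localization** ([Le]; see also [Ge, §3]). For schemes of finite type over a field or a discrete valuation ring, higher Chow groups have localization sequences. They are compatible with proper push-forward and with restriction to open subsets. As in [B1, §10], they give, for $Y=X,X_K,X_0$, spectral sequences

$$E_1^{p,q}=\bigoplus_{y\in Y^{(p)}}\mathrm{CH}^{j-p}(\kappa(y),-p-q;\Lambda)\ \Longrightarrow\ \mathrm{CH}^j(Y,-p-q;\Lambda).$$

**Fields** ([NS], [To]). One has $\mathrm{CH}^r(F,q;\Lambda)=0$ for $r>q$, and $\mathrm{CH}^r(F,r;\Lambda)\cong M_r(F)$. Up to signs depending only on degrees, this isomorphism respects products and norms, and identifies the boundary map of a discrete valuation ring with the tame symbol.

The last assertion is [GL, Lemma 3.2], and the computation also works in mixed characteristic. Up to sign, $\{a_1,\dots,a_r\}$ corresponds to the point $(-a_1,\dots,-a_r,1)/c$ of $\Delta^r$, where $c=1-\sum a_i$; the symbol vanishes if $c=0$. It suffices to take $a_1$ a uniformizer and the other $a_i$ units. If $\bar c=0$, both residues vanish. Otherwise the closure of the point meets just one face, transversally, in the point corresponding to $\{\bar a_2,\dots,\bar a_r\}$.

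We also need the following fact, which does not involve $X$.

**Proposition 5.** *For every excellent henselian discrete valuation ring $A$ with $n\in A^\times$ and residue field $k$, and every $r$, the push-forward $i_*:\mathrm{CH}^r(k,r+1;\Lambda)\to\mathrm{CH}^{r+1}(A,r+1;\Lambda)$ is zero.*

Equivalently, $\mathrm{CH}^{r+1}(A,r+1;\Lambda)\to\mathrm{CH}^{r+1}(K,r+1;\Lambda)$ is injective. This is part of the Gersten resolution in [Ge, Theorem 1.2], which relies on the norm residue theorem [Vo]. Section 5 gives an independent proof.

*Proof of the Theorem.* Take $j=d+m$. The rows $q>-j$ of the spectral sequences vanish. By compatibility with push-forward from normalizations, the row $q=-j$ is Kato's complex, up to sign. For $X_0$ this gives $\mathrm{CH}^j(X_0,m;\Lambda)\cong H(X_0)$.

For $X$, the columns $p>d+1$ vanish, so we get an exact sequence

$$\bigoplus_{x\in X_0\text{ closed}}\mathrm{CH}^{m-1}(\kappa(x),m;\Lambda)\to\mathrm{CH}^j(X,m;\Lambda)\to H(X)\to0 .$$

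The first map is push-forward along $x\to Z_x\to X$. It vanishes by Proposition 5 applied to $R_x$. Hence $\mathrm{CH}^j(X,m;\Lambda)\cong H(X)$.

It remains to identify $\mathrm{res}$. The class of $(h,v)$ restricts on $X_K$ to the class of $h$, which is a sum of terms $P_*a$. By the projection formula, and compatibility of localization with the finite map $P:\operatorname{Spec}B\to X$,

$$\partial\bigl((P_*a)\cdot\pi\bigr)=\pm\bar P_*\,\partial_B(a\{\pi\})=\pm s(P_*a).$$

Here $\bar P$ is the reduction of $P$, and the sign depends only on $m$. So $\mathrm{res}$ is, up to sign, the isomorphism of Proposition 4. ∎

*Remark.* The groups in the Theorem also equal $\mathrm{CH}^{d+m}(-,m)\otimes\Lambda$, because $\mathrm{CH}^{d+m}(-,m-1)=0$. For $X_0$ this vanishing holds by dimension. For $X$ it follows from the integral spectral sequence, since the tame symbol of each $R_x$ is surjective.

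## 5. Proposition 5 without the norm residue theorem

We repeat the pattern of lifting and rigidity, this time with explicit cycles. The source of $i_*$ vanishes for $r\le0$, so let $r\ge1$. Write $b$ for the differential of Bloch's complex.

Let $E_q$ be the free $\Lambda$-module on the integral closed subschemes of $\Delta^q_A$ of codimension $r$ that are flat over $A$ and whose two fibres meet all faces properly. The closed fibre may be empty. Then $E_\bullet$ is a subcomplex of $z^r(A,\bullet)\otimes\Lambda$. Taking closed fibres gives a chain map $\mathrm{sp}:E_\bullet\to z^r(k,\bullet)\otimes\Lambda$.

We shall prove:

**(a)** $\mathrm{sp}$ is surjective in degree $r+1$.

**(b)** $\ker(\mathrm{sp}|_{E_r})$ is contained in $D:=b\bigl(\ker(\mathrm{sp}|_{E_{r+1}})\bigr)$.

Together these show that every cycle $z$ of degree $r+1$ lifts to some $W\in E_{r+1}$ with $bW=0$. Consider the closed immersions $\theta:\Delta^q_A\to\Delta_A^{q+1}$ given by $t\mapsto(\pi,(1-\pi)t)$. The cycle $\theta W$ meets all faces properly, by the definition of $E_\bullet$, and

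$$b\,\theta W=i_*\mathrm{sp}\,W-\theta\,bW=i_*z .$$

So (a) and (b) imply Proposition 5.

### Proof of (a)

Let $C\subset\Delta^{r+1}_k\cong\mathbb A^{r+1}_k$ be an integral curve meeting the faces properly. Nagata's proof of Noether normalization uses substitutions defined over $\mathbb Z$. It therefore gives polynomial coordinates $y_1,\dots,y_{r+1}$ on $\mathbb A_A^{r+1}$ such that $y_1$ is finite on $C$.

The normalization $\tilde C$ is regular and affine, hence syntomic over $k$. Syntomic algebras lift along surjections of rings [St, Tag 07M8]. So $\tilde C$ is the closed fibre of a flat affine $A$-scheme $Y$ of finite type. Lift $y_1$ to $Y$. As $Y$ is regular along $\tilde C$, we may shrink it around $\tilde C$ so that it is integral and quasi-finite over $\mathbb A^1_A$.

By Zariski's main theorem, $Y$ is open in $\operatorname{Spec}R$ for a domain $R$ finite over $A[y_1]$. The curve $\tilde C$ is open in $\operatorname{Spec}R/\pi$. It is also closed there, being finite over $\mathbb A^1_k$. Lift its idempotent to $e\in R$, and lift the other coordinate functions on $\tilde C$ to $y_2,\dots,y_{r+1}\in R$. The map

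$$(y_1,\ y_2+e^{-1}-1,\ y_3,\dots,y_{r+1}):\operatorname{Spec}R[e^{-1}]\to\mathbb A^{r+1}_A$$

is finite, since both $R$ and $e^{-1}$ are integral over the target. Its closed fibre is the given map $\tilde C\to\mathbb A_k^{r+1}$. So the push-forward $W$ of its fundamental cycle has closed fibre $[C]$.

Finally, translate $W$ by a vector divisible by $\pi$ so that $W_K$ avoids the faces of codimension two. This is possible because the bad vectors lie in a subvariety of dimension at most $r$, while $(\pi A)^{r+1}$ is Zariski dense in $\mathbb A^{r+1}_K$. Now $W\in E_{r+1}$ and $\mathrm{sp}\,W=[C]$. ∎

### Proof of (b)

Let $\mathfrak m$ be the maximal ideal of $B$. For $t=(t_0,\dots,t_r)\in(B\smallsetminus0)^{r+1}$, write $\Sigma t=\sum t_j$. Call $t$ *good* if either all its entries are units, or some entry is a unit and $\Sigma t\in\mathfrak m$.

For good $t$, let $[t]\in E_r$ be the push-forward to $\Delta^r_A$ of the closure of the $L$-point $t/\Sigma t$. Put $[t]=0$ if $\Sigma t=0$. As $L$ varies, these elements generate $E_r$. Those with $\Sigma t\in\mathfrak m$ have empty closed fibre.

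**Claim.** *Multiplying a unit entry $t_i$ of a good $t$ by $\lambda\in1+\mathfrak m$ does not change $[t]$ modulo $D$.*

Scale $t$ so that $t_i=1$, and put $\tau=\Sigma t-1$. Let $t(T)$ be $t$ with $t_i$ replaced by $T$. We may assume $\lambda\neq 1$. Write $\lambda=\nu^n$ with $\nu\in1+\mathfrak m$, and put

$$\alpha=(T-\lambda)(T-1)^{n-1},\qquad\beta=(T-\nu)^n .$$

Then $\beta-\alpha=T\varepsilon$, where $0\ne\varepsilon\in\mathfrak m[T]$ has degree at most $n-2$. Put $u=-\alpha/\varepsilon$ and $v=\beta/\varepsilon$, so that $u+v=T$. Consider the rational curve

$$\gamma(T)=\frac1{T+\tau}\,(t_0,\dots,t_{i-1},u,v,t_{i+1},\dots,t_r)\in\Delta^{r+1}_L .$$

Its poles are exactly $\infty$, $-\tau$ and the poles of $v$, and it is a finite morphism on their complement. Let $\Gamma\subset\Delta_B^{r+1}$ be the closure of its image.

*Generic fibre.* Only the coordinates involving $u$ and $v$ can vanish. They have no common zero, because $u+v=T$ and $\beta(0)\ne0$. So $\Gamma_L$ meets the faces properly. Since $u/v=-\alpha/\beta$, its boundary is

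$$\pm\bigl([t(\lambda)]+(n-1)[t(1)]-n[t(\nu)]\bigr)\equiv\pm\bigl([t(\lambda)]-[t]\bigr)\pmod n .$$

*Closed fibre.* Its closed points are reductions of integral points $\gamma(T)$ with $T\in\bar L$. For such a $T$, put $\rho=\max(1,|T|)$. Integrality gives $|v|\le|T+\tau|\le\rho$.

If $|T-1|\ge1$, then $|\beta|=\rho^n$ and $|\varepsilon|<\rho^{n-2}$, so $|v|>\rho$. Hence $T\equiv1$. Since $(u+v)/(T+\tau)=T/(T+\tau)$ is integral, $\Sigma t=1+\tau$ must be a unit.

So the closed fibre of $\Gamma$ is empty if $\Sigma t\in\mathfrak m$. Otherwise all $t_j$ are units, and the closed fibre lies in the line $\ell\subset\Delta^{r+1}_B$ on which all coordinates other than the two middle ones equal the corresponding $t_j/\Sigma t$. Both fibres of $\ell$ meet the faces properly, and $b\ell=0$.

Thus, after subtracting a multiple of $\ell$ in the second case, $\Gamma$ has zero specialization and boundary $\pm([t(\lambda)]-[t])$. Pushing forward to $A$ proves the Claim.

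We now deduce (b). If $\Sigma t\in\mathfrak m$, the Claim with $\lambda=1-\Sigma t/t_i$ makes the sum of the entries zero. Hence $[t]\in D$.

The remaining generators come from $B$-points of the complement of the faces. Changing one coordinate at a time, the Claim shows that congruent such points agree modulo $D$. Apply Lemma 3 to $\mathbb P^r_A\supset\Delta_A^r$. It follows that every element of $E_r$ is congruent modulo $D$ to a sum $\sum a_x[Z_x]$ with $a_x\in\Lambda$. Since $\mathrm{sp}\,D=0$ and $\mathrm{sp}[Z_x]=[x]$, an element with zero specialization has all $a_x=0$, and so lies in $D$. ∎
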